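\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[T1]{fontenc}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Nt}{\tilde{\mathcal{N}}}
\newcommand{\Xt}{\tilde{\mathcal{X}}}
\newcommand{\xt}{\tilde{x}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\mub}{\boldsymbol{\mu}}
\newcommand{\Omin}[1]{\overline{\mathcal{O}}_{\mathrm{min}}^{#1}}
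\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The dihedral family of symplectic singularities]{Short proofs for the dihedral family of isolated symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers obtained from the dihedral Calogero--Moser spaces an infinite family of isolated symplectic singularities with trivial local fundamental group. They also located these singularities in covers of Slodowy slices of type $A$. We give elementary proofs of both theorems, starting from the equations of the Calogero--Moser space. The fundamental group is computed with one chart and one line. The comparison with the slice comes down to a division of polynomials and a resultant.
\end{abstract}

\maketitle

\section{Introduction}

Following Beauville~\cite{Bea}, a normal variety has \emph{symplectic singularities} if its smooth locus carries a symplectic form whose pull-back to a resolution extends regularly. The closure $\Omin{\fg}$ of the minimal nilpotent orbit of a simple Lie algebra $\fg$ is an isolated example, and its local fundamental group is trivial unless $\fg\simeq\fsp_{2n}$. Beauville asked for further isolated examples with trivial local fundamental group~\cite[(4.3)]{Bea}.

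An answer was given by Bellamy, Bonnaf\'e, Fu, Juteau, Levy and Sommers~\cite{BBFJLS}. Other families have appeared since: Namikawa constructed toric hyperk\"ahler examples in all even dimensions~\cite{Nam}, and Berry found one in a partial resolution of $\C^4/G_5$~\cite{Ber}. This note is about the original family, for which we reprove the two main theorems of~\cite{BBFJLS}.

Let $d\ge4$. Write $\cZ(d)$ for the Calogero--Moser space of the dihedral group of order $2d$ at equal non-zero parameters, that is, the spectrum of the centre of the corresponding rational Cherednik algebra at $t=0$. Its equations in $\C^{d+4}$ are recalled in~\S\ref{sub:z}.

\begin{theo}[{\cite[Theorem 1.3]{BBFJLS}}]\label{main1}
For $d\ge 4$, the germ $(\cZ(d),0)$ is an isolated symplectic singularity of dimension $4$. Moreover:
\begin{itemize}
\item[(a)] Its local fundamental group is trivial.
\item[(b)] For $d=4$, it is isomorphic to $(\Omin{\fsl_3},0)$.
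\item[(c)] For $d\ge5$, there is no simple Lie algebra $\fg$ for which it is isomorphic to $(\Omin{\fg},0)$.
\item[(d)] Distinct values of $d$ give non-isomorphic germs.
\end{itemize}
\end{theo}

As in~\cite{BBFJLS}, we replace $\cZ(d)$ by a cone $\cY(d)$ with the same germ at $0$. There, (a) is proved by fibring an open subset of $\cY(d)$ in $\SL_2$-orbits, extracting two generators from the homotopy exact sequence, and moving them into a simply connected surface. Our observation is that the open subset where the coordinate $b_0$ is non-zero is just $\C^\times\times\C^3$. So there is only one loop to contract, and it lies on a line of $\cY(d)$ that misses the vertex. The other statements can be read off the equations. We use no $\SL_2$-action, no Poisson brackets and no classification of singularities with smooth projective tangent cone.

The chart and the line both have antecedents in~\cite{BBFJLS}. A similar elimination of variables shows there that a chart of a blowup is smooth (Lemma~2.10), and the line lies on the surface just mentioned (Lemma~4.1). What we add is that these two objects alone determine the fundamental group. Berry~\cite{Ber} also uses an open subset $\C^\times\times\C^3$ for his singularity, together with a second open subset and van Kampen's theorem.

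For the second theorem, let $\cN_d$ be the nilpotent cone of $\fsl_d$ and $\cO_d$ its regular orbit. Let $\pi_d:\Nt_d\to\cN_d$ be the normalization of $\cN_d$ in the function field of the universal cover of $\cO_d$, which has degree $d$. Let $\cS_{d-2,2}$ be a Slodowy slice~\cite{Slo} at a nilpotent element $x_d$ of Jordan type $(d-2,2)$, and put $\Xt(d)=\pi_d^{-1}(\cS_{d-2,2}\cap\cN_d)$.

\begin{theo}[{\cite[Theorem 1.4]{BBFJLS}}]\label{main2}
For $d\ge4$, there is a single point $\xt_d$ above $x_d$, and the germs $(\cZ(d),0)$ and $(\Xt(d),\xt_d)$ are isomorphic.
\end{theo}

The original proof passes through the Calogero--Moser space of $G(d,1,2)$, two quiver varieties and Nakajima's isomorphism, and then uses Theorem~\ref{main1}(a) to match two coverings. We write the map down instead. Points of a suitable slice are quadruples of polynomials with $AD-BC=t^d$. Such slices go back to Arnold~\cite{Arn}, and this description of them is found in the work of Manolescu~\cite{Man}; see also Mirkovi\'c and Vybornov~\cite{MV}. We show that the covering extracts a $d$-th root of the resultant of $D$ and $B$, and that this root is a coordinate on $\cY(d)$.

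No result of~\cite{BBFJLS} is assumed. The only facts on Calogero--Moser spaces that we quote are those of Theorem~\ref{input}, which are also the starting point of that paper. We do not revisit the blowup studied there, which appears in neither theorem.

\bigskip
\noindent\textbf{Conventions and notation.}
The ground field is $\C$, and $d\ge4$ is fixed. Germs are germs of complex analytic spaces, and isomorphisms between them are analytic. We use freely that normality and dimension at a point of a scheme of finite type depend only on the analytic germ. The group of $d$-th roots of unity is $\mub_d$. Numbered references to~\cite{BBFJLS} follow its first arXiv version.

\section{The Calogero--Moser space and its conical model}

\subsection{The variety $\cZ(d)$}\label{sub:z}
Define polynomials in $q,Q,e$ by
\[
\Psi_0=1,\qquad \Psi_1=e,\qquad \Psi_k=e\Psi_{k-1}-qQ\Psi_{k-2}\quad(k\ge2),
\]
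and set
\[
P_{j,k}=q^{d-k-1}Q^{j-1}\Psi_{k-j}\qquad(1\le j\le k\le d-1).
\]
Thus $\Psi_k\equiv e^k \pmod{qQ}$, and each $P_{j,k}$ is homogeneous of degree $d-2$. We normalize the parameter of the Cherednik algebra to be $1$.

\begin{theo}\label{input}
\textup{(a) (\cite[Theorem 2.9]{Bon})} The algebra $\C[\cZ(d)]$ is presented by the generators $q,Q,e,a_0,\dots,a_d$ and the relations
\[
ea_j=qa_{j+1}+Qa_{j-1},\qquad a_ja_k-a_{j-1}a_{k+1}=(d^2+4qQ-e^2)P_{j,k},
\]
for $1\le j\le k\le d-1$.

\textup{(b) (\cite{EG}, \cite[Proposition 4.5]{Gor})} The variety $\cZ(d)$ is irreducible and normal of dimension $4$, and it has symplectic singularities.
\end{theo}

\subsection{The cone $\cY(d)$}
Let $\cY(d)$ be the closed subscheme of $\C^{d+4}$, with coordinates $q,Q,e,b_0,\dots,b_d$, defined by
\begin{gather}
eb_j=qb_{j+1}+Qb_{j-1}, \tag{$L_j$}\\
b_jb_k-b_{j-1}b_{k+1}=P_{j,k}, \tag{$R_{j,k}$}
\end{gather}
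for $1\le j\le k\le d-1$. These equations are homogeneous if $q,Q,e$ have weight $2$ and the $b_j$ have weight $d-2$. So $\C^\times$ acts on $\cY(d)$ and contracts it to $0$. The equations are also permuted by the involution $\sigma$ which exchanges $q$ with $Q$ and $b_j$ with $b_{d-j}$.

The substitution in the next proof is taken from~\cite[Proposition~2.13]{BBFJLS}.

\begin{lem}\label{cone}
The germs $(\cZ(d),0)$ and $(\cY(d),0)$ are isomorphic, and $\cY(d)$ is an irreducible normal variety of dimension $4$.
\end{lem}

\begin{proof}
Let $u$ be a holomorphic square root of $d^2+4qQ-e^2$ near $0$. The change of coordinates $a_j=ub_j$ turns the equations of $\cZ(d)$ into $u\cdot(L_j)$ and $u^2\cdot(R_{j,k})$. This proves the first claim, so $\cY(d)$ is normal of dimension $4$ at $0$. Its normal locus is open and $\C^\times$-stable, hence is everything. Being contractible, $\cY(d)$ is connected, and therefore irreducible.
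\end{proof}

\subsection{A line and two charts}
For $\tau\in\C$, let $\ell(\tau)$ be the point with
\[
b_0=\tau,\qquad b_1=q=1,\qquad\text{all other coordinates }0 .
\]
At this point both sides of $(R_{1,1})$ equal $1$, and both sides of every other equation vanish. So $\ell(\C)$ is a line in $\cY(d)\setminus\{0\}$.

Let $\cU$ and $\cV$ be the open subsets of $\cY(d)$ defined by $b_0\ne0$ and $q\ne0$ respectively. Both contain $\ell(1)$, so both have dimension $4$. Multiplying $(R_{1,1})$ by $q$ and using $(L_1)$, we see that
\begin{equation}\label{norm}
qb_1^2-eb_0b_1+Qb_0^2=q^{d-1}
\end{equation}
on $\cY(d)$.

\begin{lem}\label{charts}
\textup{(a)} The map $(b_0,b_1,q,e):\cU\to\C^\times\times\C^3$ is an isomorphism.

\textup{(b)} The map $(q,Q,e,b_0,b_1)$ is an isomorphism from $\cV$ onto the hypersurface of $\C^\times\times\C^4$ with equation~\eqref{norm}. This hypersurface is smooth.
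\end{lem}

\begin{proof}
(a) On $\cU$, the equations $(R_{1,1})$, $(L_1)$ and $(R_{1,k})$, for $2\le k\le d-1$, give in turn
\[
b_2=\frac{b_1^2-q^{d-2}}{b_0},\qquad Q=\frac{eb_1-qb_2}{b_0},\qquad b_{k+1}=\frac{b_1b_k-P_{1,k}}{b_0}.
\]
So the map is a closed immersion, and it is onto because $\dim\cU=4$.

(b) On $\cV$, the equations $(L_j)$ can be solved for $b_2,\dots,b_d$, so the map is a closed immersion into the hypersurface. The latter is irreducible, since~\eqref{norm} has degree one in $Q$ with coprime coefficients. So the map is onto, again by dimension. If $b_0\neq0$, the derivative $b_0^2$ of~\eqref{norm} with respect to $Q$ is non-zero. If $b_0=0$, then $b_1\ne0$ and the derivative $2qb_1$ with respect to $b_1$ is non-zero.
\end{proof}

\begin{prop}\label{isolated}
The only common zero of $q,Q,b_0,b_d$ on $\cY(d)$ is $0$. The variety $\cY(d)\setminus\{0\}$ is smooth, and the tangent space of $\cY(d)$ at $0$ has dimension $d+4$.
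\end{prop}

\begin{proof}
At a common zero, $(R_{j,j})$ reads $b_j^2=b_{j-1}b_{j+1}$, so all the $b_j$ vanish by induction. Then $(R_{1,d-1})$ gives $e^{d-2}=0$. Hence $\cY(d)\setminus\{0\}$ is covered by the smooth open subsets $\cU$, $\cV$, $\sigma(\cU)$ and $\sigma(\cV)$. Finally, since $d-2\ge2$, none of the equations has a linear term.
\end{proof}

\subsection{The case $d=4$}
The matrix below expresses in coordinates the decomposition $\fsl_3=\fsl_2\oplus\mathrm{Sym}^4(\C^2)$ used in~\cite[Remark~3.4]{BBFJLS}.

\begin{prop}\label{four}
The varieties $\cY(4)$ and $\Omin{\fsl_3}$ are isomorphic, with $0$ corresponding to $0$.
\end{prop}

\begin{proof}
Identify $\C^8$ linearly with $\fsl_3$ by means of the matrix
\[
\begin{pmatrix}
b_2+e&-2(b_1+q)&b_0\\
b_3+Q&-2b_2&b_1-q\\
b_4&-2(b_3-Q)&b_2-e
\end{pmatrix}.
\]
On $\cY(4)$ we have
\[
b_1^2-q^2=b_0b_2,\qquad (b_1\mp q)(b_2\pm e)=b_0(b_3\pm Q),\qquad b_2^2-e^2=b_0b_4,
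\]
by $(R_{1,1})$, by $(R_{1,2})\pm(L_1)$ and by $(R_{1,3})+(R_{2,2})$ respectively. So the four $2\times2$ minors containing the entry $b_0$ vanish, and the matrix has rank one on the dense subset $\cU$. Thus $\cY(4)$ is a closed subvariety of $\Omin{\fsl_3}$, the variety of traceless matrices of rank at most one. Both are irreducible of dimension $4$, so they are equal.
\end{proof}

\section{Local fundamental group}

Recall that if $F$ is a proper closed analytic subset of a connected complex manifold $M$, then $\pi_1(M\setminus F)\to\pi_1(M)$ is onto, since any loop can be moved off $F$.

\begin{prop}\label{pi1}
The manifold $\cY(d)\setminus\{0\}$ is simply connected.
\end{prop}

\begin{proof}
This manifold is connected, so its fundamental group is a quotient of $\pi_1(\cU)$. By Lemma~\ref{charts}(a), $\pi_1(\cU)$ is generated by the circle $\{\ell(\tau):|\tau|=1\}$. This circle bounds the disc $\{\ell(\tau):|\tau|\le1\}$, which lies in $\cY(d)\setminus\{0\}$.
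\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{cone} we may work with $(\cY(d),0)$. It is a symplectic singularity of dimension $4$ by Theorem~\ref{input}(b), and it is isolated by Proposition~\ref{isolated}.

The action of $\mathbb{R}_{>0}\subset\C^\times$ makes $\cY(d)$ a topological cone with vertex $0$. Its local fundamental group is therefore $\pi_1(\cY(d)\setminus\{0\})$, and Proposition~\ref{pi1} gives (a). Statement (b) follows from Proposition~\ref{four}. Statement (d) holds because the tangent space at $0$ has dimension $d+4$.

For (c), recall that $\dim\Omin{\fg}=2h^\vee-2$, where $h^\vee$ is the dual Coxeter number~\cite{Wan}. This equals $4$ only for $\fg\simeq\fsl_3$ and $\fg\simeq\fsp_4$. The first case is excluded by (b) and (d). The second is excluded by (a), since $\Omin{\fsp_4}\simeq\C^4/\{\pm1\}$ has local fundamental group of order $2$.
\end{proof}

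\section{Slodowy slices}

\subsection{The covering}
Let $(\varepsilon_1,\dots,\varepsilon_d)$ be the standard basis of $\C^d$, and let $n$ be the regular nilpotent matrix with $n\varepsilon_i=\varepsilon_{i+1}$ for $i<d$. The centralizer of $n$ in $\SL_d$ is $\mub_d\times H$, where $H=1+n\C[n]$. So $\pi_d^{-1}(\cO_d)=\SL_d/H$. The map $\pi_d$ is finite and $\SL_d$-equivariant. Since $\cN_d$ is normal~\cite{Kos}, the fibres of $\pi_d$ are the $\mub_d$-orbits.

Put $v=\varepsilon_1$ and, for $z\in\fgl_d$,
\[
\Delta(z)=\det(v,zv,\dots,z^{d-1}v).
\]
A nilpotent matrix with $\Delta(z)\ne0$ is regular.

\begin{lem}\label{root}
The open subset $\{\Delta\circ\pi_d\neq0\}$ of $\Nt_d$ is isomorphic, over $\cN_d$, to
\[
\{(z,s)\in\cN_d\times\C^\times : s^d=\Delta(z)\}.
\]
\end{lem}

\begin{proof}
For $g\in\SL_d$, let $s(g)$ be the first coordinate of $g^{-1}v$. It depends only on $gH$. If $z=gng^{-1}$, then
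\[
\Delta(z)=\det(g^{-1}v,\,ng^{-1}v,\dots,\,n^{d-1}g^{-1}v)=s(g)^d,
\]
the matrix being triangular. Also $s(\zeta g)=\zeta^{-1}s(g)$ for $\zeta\in\mub_d$. So $(\pi_d,s)$ is a morphism of principal $\mub_d$-bundles over $\cN_d\cap\{\Delta\ne0\}$, hence an isomorphism.
\end{proof}

\subsection{Choice of a slice}
Write $x=x_d$. By a \emph{slice} we mean an affine subspace $\cT\subset\fgl_d$ through $x$ whose direction is complementary to $[\fgl_d,x]$. We set $\Xt_\cT=\pi_d^{-1}(\cT\cap\cN_d)$. For example, $\cS_{d-2,2}+\C\,\mathrm{Id}$ is a slice, and it gives $\Xt(d)$. The following argument is standard.

\begin{lem}\label{indep}
Let $\xt\in\pi_d^{-1}(x)$. The germ $(\Xt_\cT,\xt)$ is normal, and up to isomorphism it does not depend on the slice $\cT$.
\end{lem}

\begin{proof}
Let $\fa$ be a complement in $\fsl_d$ to the centralizer of $x$. By the inverse function theorem, every $z\in\fgl_d$ near $x$ is uniquely of the form $\exp(\eta(z))\cdot\phi(z)$, with $\eta(z)\in\fa$ near $0$ and $\phi(z)\in\cT$ near $x$, and $\eta$, $\phi$ are holomorphic. Here the dot denotes conjugation. For $y\in\Nt_d$ near $\xt$, put $\tilde\phi(y)=\exp(-\eta(\pi_dy))\cdot y$. Then
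\[
(\eta\circ\pi_d,\tilde\phi):(\Nt_d,\xt)\longrightarrow(\fa,0)\times(\Xt_\cT,\xt)
\]
is an isomorphism, with inverse $(\alpha,y)\mapsto\exp(\alpha)\cdot y$. As $\Nt_d$ is normal, so is $(\Xt_\cT,\xt)$.

The differential of $\phi$ at $x$ is the projection along $[\fgl_d,x]$. So, for any other slice $\cT'$, the map $\phi$ restricts to an isomorphism $(\cT',x)\to(\cT,x)$. Then $\tilde\phi$ restricts to an isomorphism $(\Xt_{\cT'},\xt)\to(\Xt_\cT,\xt)$.
\end{proof}

Let $A,D\in\C[t]$ be monic of degrees $d-2$ and $2$, and let $B,C\in\C[t]$ have degree at most $1$. Put $w=\varepsilon_{d-1}$. There is a unique matrix $z=z(A,B,C,D)$ such that $(v,zv,\dots,z^{d-3}v,w,zw)$ is the standard basis and
\begin{equation}\label{module}
A(z)v=B(z)w,\qquad D(z)w=C(z)v.
\end{equation}
Indeed, these two relations prescribe $z\varepsilon_{d-2}$ and $z\varepsilon_d$. From now on, $\cT$ denotes the set of these matrices. It is an affine space of dimension $d+4$, with coordinates the free coefficients of $A,B,C,D$. After conjugating, we may assume that $x=z(t^{d-2},0,0,t^2)$.

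We write $\Res(D,B)$ for the determinant of multiplication by $B$ on $\C[t]/(D)$. Explicitly,
\begin{equation}\label{res}
\Res(t^2+\delta_1t+\delta_0,\ \beta_1t+\beta_0)=\beta_0^2-\delta_1\beta_0\beta_1+\delta_0\beta_1^2 .
\end{equation}

\begin{lem}\label{slice}
The space $\cT$ is a slice. The matrix $z=z(A,B,C,D)$ has characteristic polynomial $AD-BC$, and $\Delta(z)=\Res(D,B)$.
\end{lem}

\begin{proof}
For the trace form, the orthogonal of $[\fgl_d,x]$ is the centralizer of $x$, which has dimension $d+4$. So it is enough to show that a matrix $f$ commuting with $x$ is zero if $\tr(f\xi)=0$ for all $\xi\in\cT-x$. Such a $\xi$ sends $\varepsilon_{d-2}$ to an arbitrary vector, sends $\varepsilon_d$ to an arbitrary vector of $\langle v,xv,w,xw\rangle$, and kills the other basis vectors. Hence the linear form $\varepsilon_{d-2}^*\circ f$ is zero, and $\varepsilon_d^*\circ f$ vanishes on $v,xv,w,xw$. As the image of $f$ is $x$-stable, the first condition puts it inside $\langle w,xw\rangle$. The second then gives $f(v)=f(w)=0$, so $f=0$.

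The relations~\eqref{module} present $\C^d$ as a $\C[t]$-module, with $t$ acting by $z$. The characteristic polynomial is the determinant $AD-BC$ of this presentation.

In the determinant $\Delta(z)$, the first $d-2$ columns are $\varepsilon_1,\dots,\varepsilon_{d-2}$. Column operations replace the last two by $A(z)v=B(z)w$ and $zA(z)v=zB(z)w$. Modulo $\varepsilon_1,\dots,\varepsilon_{d-2}$ we have $D(z)w\equiv0$, so these two columns give the matrix of multiplication by $B$ on $\C[t]/(D)$.
\end{proof}

\subsection{The isomorphism}
Consider the following polynomials with coefficients in $\C[\cY(d)]$:
\begin{equation}\label{BCD}
D=t^2-et+qQ,\qquad B=b_0t-qb_1,\qquad C=b_dt-Qb_{d-1}.
\end{equation}

\begin{lem}\label{division}
We have $\Res(D,B)=q^d$ and $\Res(D,C)=Q^d$, and $D$ divides $t^d+BC$.
\end{lem}

\begin{proof}
The first equality follows from~\eqref{res} and~\eqref{norm}, and the second is its image under $\sigma$. Now compute modulo $D$. By induction on the exponent, $t^d\equiv\Psi_{d-1}t-qQ\Psi_{d-2}$. Using $(L_1)$ to replace $Qb_0$ by $eb_1-qb_2$, we find
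\begin{align*}
BC&\equiv(eb_0b_d-Qb_0b_{d-1}-qb_1b_d)\,t+qQ(b_1b_{d-1}-b_0b_d)\\
&=(-eP_{1,d-1}+qP_{2,d-1})\,t+qQP_{1,d-1}\\
&=-\Psi_{d-1}t+qQ\Psi_{d-2}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Put $A=(t^d+BC)/D$. By Lemmas~\ref{slice} and~\ref{division}, the matrix $z(A,B,C,D)$ defines a morphism
\[
\theta:\cY(d)\longrightarrow\cT\cap\cN_d,\qquad\text{with }\theta(0)=x .
\]
Suppose that $B=C=0$ and $D=t^2$ at some point of $\cY(d)$. There $b_0=b_d=0$, and $q=Q=0$ by Lemma~\ref{division}, so the point is $0$ by Proposition~\ref{isolated}. Thus $\theta^{-1}(x)=\{0\}$. Since the coefficients in~\eqref{BCD} are homogeneous, the graded Nakayama lemma shows that $\theta$ is finite.

Let $\Xt^\circ$ be the open subset of $\Xt_\cT$ where $\Delta\circ\pi_d\neq0$. When $B$ is invertible modulo $D$, the equation $AD-BC=t^d$ has a unique solution $(A,C)$ of the prescribed degrees, and it depends regularly on $(B,D)$. So Lemmas~\ref{root} and~\ref{slice} give
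\[
\Xt^\circ\simeq\{(B,D,s):\ s\ne0,\ \Res(D,B)=s^d\}.
\]
The formulas $s=q$, $B=b_0t-qb_1$, $D=t^2-et+qQ$ are an invertible change of variables for $s\neq0$, and they turn this equation into~\eqref{norm}. By Lemma~\ref{charts}(b), we obtain an isomorphism $\cV\to\Xt^\circ$ lifting $\theta$.

As $\pi_d$ is finite and $\cY(d)$ is normal, this isomorphism extends to a morphism $\psi:\cY(d)\to\Xt_\cT$ with $\pi_d\circ\psi=\theta$. Then $\psi$ is finite, and it is birational onto its image. This image is the closure of $\Xt^\circ$, so it is a $\mub_d$-stable irreducible component of $\Xt_\cT$. In particular it contains the whole orbit $\pi_d^{-1}(x)$. Since $\theta^{-1}(x)=\{0\}$, this orbit is the single point $\xt_d=\psi(0)$.

By Lemma~\ref{indep}, $\Xt_\cT$ is normal at $\xt_d$, so it coincides with the image of $\psi$ near that point. A finite birational morphism is an isomorphism over the normal locus of its target. Together with Lemmas~\ref{cone} and~\ref{indep}, this gives
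\[
(\cZ(d),0)\simeq(\cY(d),0)\simeq(\Xt_\cT,\xt_d)\simeq(\Xt(d),\xt_d).\qedhere
\]
\end{proof}

\end{document}
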